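\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Mean action of annulus diffeomorphisms\\ via almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Weiler's theorem concerns area-preserving annulus diffeomorphisms which are rotations near the boundary. It asserts that when the Calabi invariant lies below the larger of the two boundary actions, there are periodic orbits whose mean action exceeds the Calabi invariant by as little as we please. We give a short proof of this statement in its original generality. The only Floer-theoretic input is the classical spectral invariant of $\CP^N$. We reach it by realizing $\CP^N$ as a space of almost commuting matrices, which approximates the space of $N$-point configurations on the sphere.
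\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the relationship between two averages of the action function of an area-preserving annulus map: its average over a periodic orbit, called the mean action, and its average over the annulus, called the Calabi invariant. Hutchings \cite{Hu} discovered that on the disk the second controls the first, and Weiler \cite{We} formulated the corresponding theorem for the annulus. Their arguments pass to a contact three-manifold and combine two filtrations on its embedded contact homology (ECH) with the ECH volume formula \cite{CHR}, which comes from Seiberg--Witten theory.

We show that ordinary Hamiltonian Floer theory on projective space is enough. We use no contact manifold and no knot filtration, and we do not quote any volume formula or Weyl law. The estimate which replaces the volume formula is obtained in a few lines by averaging over rotations of the sphere.

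\subsection{Definitions and main theorem}\label{subsec:defns}

Let $A=[-1,1]_x\times(\R/\Z)_\theta$, with $\omega=dx\wedge d\theta$ and $\beta=x\,d\theta$. (The angular coordinate of \cite{We} is $2\pi\theta$.) Throughout, $\psi$ is a smooth area-preserving diffeomorphism of $A$, and $\tilde\psi$ is a lift to $[-1,1]\times\R$ which equals $(x,\theta)\mapsto(x,\theta+y_\pm)$ near $x=\pm1$. The closed form $\psi^*\beta-\beta$ vanishes near $\partial A$, so it is exact.

\begin{defn}
The \emph{action function} $f:A\to\R$ is determined by $df=\psi^*\beta-\beta$ and $f|_{x=1}=y_+$. The \emph{Calabi invariant} is $\V(\tilde\psi)=\frac12\int_Af\omega$. Write $\P(\psi)$ for the set of simple periodic orbits. An orbit $\gamma\in\P(\psi)$ has period $\ell(\gamma)$, \emph{total action} $\A(\gamma)=\sum_{z\in\gamma}f(z)$, and \emph{mean action} $\A(\gamma)/\ell(\gamma)$.
\end{defn}

Any other primitive of $\omega$ with the same restriction to $\partial A$ changes $f$ by a function $g\circ\psi-g$, which affects none of these numbers.

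Near $x=\pm1$ the function $f$ is a constant $f_\pm$. Let $\sigma$ be the segment $\theta=0$, oriented by $x$. The \emph{flux} $F=\int_{\tilde\psi(\sigma)}\theta\,dx$ is the signed area between $\sigma$ and its image. Integration by parts gives $f_+-f_-=\int_{\tilde\psi(\sigma)}x\,d\theta=y_++y_--F$, so
\[
f_+=y_+,\qquad f_-=-y_-+F.
\]
The following is the main theorem of \cite{We}.

\begin{thm}\label{thm:main}
Suppose that $\V(\tilde\psi)<\max\{y_+,-y_-+F\}$, or that $y_+$ or $y_-$ is rational. Then
\begin{equation}\label{eqn:goal}
\inf\left\{\frac{\A(\gamma)}{\ell(\gamma)}\;\middle|\;\gamma\in\P(\psi)\right\}\leq\V(\tilde\psi).
\end{equation}
\end{thm}

\begin{ex}
For an irrational rotation $f$ is constant and $\P(\psi)$ is empty. So some hypothesis is needed, and the strict inequality cannot be relaxed.
\end{ex}

The theorem for $\psi^{-1}$, whose action function is $-f\circ\psi^{-1}$, reads as follows.

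\begin{cor}
If $\V(\tilde\psi)>\min\{y_+,-y_-+F\}$, or if $y_+$ or $y_-$ is rational, then the supremum of the mean actions of the periodic orbits of $\psi$ is at least $\V(\tilde\psi)$.
\end{cor}

\subsection{Relation to earlier work}\label{subsec:earlier}

A corrigendum \cite{WeC} repairs errors in \cite{We} at the cost of assuming $y_+=y_-$ and changing the hypothesis on $\V(\tilde\psi)$. Theorem \ref{thm:main} is the original statement, and we know of no other complete proof of it. Pirnapasov \cite{Pi} removed the boundary condition from the disk theorem, using that theorem as an input. Le Calvez \cite{LC} gave a finite-dimensional proof of its consequence for pseudo-rotations. Pirnapasov and Prasad \cite{PP} proved the inequality for generic Hamiltonian maps of surfaces with boundary, by capping the boundary and using periodic Floer homology. For recent work on the set of mean actions, see \cite{ACPS}.

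Weyl laws can be proved without Seiberg--Witten theory, for instance as in \cite{Ed}. Closest to our approach is the work of Mak, Seyfaddini and Smith \cite{MSS1,MSS2}, who study periodic orbits by constructing a bulk-deformed orbifold Floer theory for symmetric products. We instead deform the symmetric product to a smooth manifold, so no new Floer theory is required. The deformation is a compact relative of the Calogero--Moser reduction \cite{KKS} and of Polychronakos's matrix model \cite{Po}, and its identification follows the usual pattern for moduli of quiver representations \cite{King}.

Several other ideas are borrowed. Differentiating a spectral invariant in a family, in order to learn about averages over orbits, is the method of Irie \cite{Ir}. Our averaging estimate is related to the Poisson bracket inequality of \cite{EPZ}, and to the use of quasimorphisms with small defect in \cite{CGHMSS}. In \S\ref{subsec:boundary} we use a standard displacement trick (see \cite{Os}) and an index argument in the style of \cite{GG}. What we believe to be new is the use of the matrix model to define spectral invariants of surface maps, and the rescaling of \S\ref{subsec:rescale}, which takes the place of the knot filtration.

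\subsection{Outline of the proof}

Collapse the boundary circles of $A$ to get a sphere, and let $H$ generate $\psi$. The Hamiltonians $H_s=s^{-1}H(t,sx,\theta)$ all have the same dynamics up to rescaling, and the integral of $\partial_sH_s$ along a trajectory is $s^{-2}$ times its action. An upper bound for the growth of a spectral invariant along this family therefore yields an orbit of small action. This principle is Lemma \ref{lem:mvt} in \S\ref{sec:review}.

To detect orbits of all periods up to $N$, we would like to apply it to configurations of $N$ points on the sphere. These are the joint spectra of triples of commuting Hermitian $N\times N$ matrices whose squares sum to the identity. In \S\ref{sec:construction} we relax these equations slightly and obtain $\CP^N$, with lines of area at most $2$. In \S\ref{sec:config} we transfer its spectral invariant to the sphere. The result scales like $N$, but it is additive up to an error of $2$.

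In \S\ref{sec:proof} we deduce \eqref{eqn:goal} when $\V(\tilde\psi)$ is less than both $f_+$ and $f_-$. We then use the same principle with $N=1$ to show that the infimum is at most $\min\{f_+,f_-\}$ whenever $f_+\neq f_-$. These two statements give the theorem.

\section{Review of Hamiltonian spectral invariants}\label{sec:review}

\subsection{Basic properties}

A \emph{Hamiltonian} on $(M,\omega)$ is a smooth function $H$ on $[0,1]\times M$. Its flow $\phi_H^t$ is generated by the vector field with $\omega(X_{H_t},\cdot)=-dH_t$. The composition $\phi_H^t\phi_K^t$ is generated by
\[
(H\#K)_t=H_t+K_t\circ(\phi^t_H)^{-1}.
\]

In this section $M$ is symplectomorphic to $\CP^N$ with a multiple of the Fubini--Study form, and $a>0$ is the area of a line. The orbit of a fixed point $z$ of $\phi_H^1$, capped by a disk $u$, has action $\int_0^1H_t(\phi^t_Hz)\,dt-\int_u\omega$. If $z$ is nondegenerate, it also has a Conley--Zehnder index, normalized so that the maximum of a $C^2$-small Morse function has index $N$. Changing $u$ changes the action by a multiple of $a$ and the index by a multiple of $2N+2$. We use the spectral invariant of the fundamental class.

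\begin{thm}[Schwarz \cite{Sc}, Oh \cite{Oh}, Entov--Polterovich \cite{EP}]\label{thm:spectral}
There is a real number $c(H)$ for each Hamiltonian $H$ on $M$, with $c(0)=0$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item $c(H)-c(K)\leq\int_0^1\max_M(H_t-K_t)\,dt$.
\item $c(H\circ R)=c(H)$ for every Hamiltonian diffeomorphism $R$.
\item $c(H)+c(K)-a\leq c(H\#K)\leq c(H)+c(K)$.
\item If all fixed points of $\phi^1_H$ are nondegenerate, then $c(H)$ is the action of a capped orbit of index $N$.
\end{enumerate}
\end{thm}

A textbook account is \cite[\S12.4]{MSJ}. It matters to us that the error in (C3) does not grow with $N$, so we recall its origin in \cite{EP}. Let $\bar K$ generate $(\phi_K^t)^{-1}$. Poincar\'e duality gives $c(\bar K)=-c([\mathrm{pt}],K)$. The quantum product of a point and a hyperplane is the fundamental class shifted by one line, so the triangle inequality gives $c(K)-a\leq c([\mathrm{pt}],K)$. Hence $c(K)+c(\bar K)\leq a$, and $c(H)\leq c(H\#K)+c(\bar K)$ yields the left half of (C3).

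\subsection{A mean value lemma}

For a smooth family of Hamiltonians $H_s$, put
\[
D_s(z)=\int_0^1(\partial_sH_s)(t,\phi^t_{H_s}z)\,dt.
\]

\begin{lem}\label{lem:mvt}
Let $H_s$, $s\in[s_0,s_1]$, be a smooth family of Hamiltonians on $M$. For some $s$, the map $\phi^1_{H_s}$ has a fixed point $z$ with
\[
D_s(z)\leq\frac{c(H_{s_1})-c(H_{s_0})}{s_1-s_0},
\]
such that $z$ is either degenerate or of index $N$ modulo $2N+2$.
\end{lem}

\begin{proof}
The conclusion passes to $C^\infty$ limits of families, by compactness, (C1), and the stability of the index of a nondegenerate fixed point. So we may perturb. The group $PU(N+1)$ acts transitively on $M$ by Hamiltonian diffeomorphisms. Replace $H_s$ by $K\#H_s$, where $K$ generates a small generic element of this group. By parametric transversality, $(s,z)\mapsto(z,\phi^1_{H_s}z)$ is then transverse to the diagonal. The pairs $(s,z)$ with $z$ fixed now form a curve. Sard's theorem for its projection to $s$ shows that all fixed points of $\phi^1_{H_s}$ are nondegenerate for $s$ in an open set of full measure.

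Near such a parameter there are finitely many fixed points $z_i(s)$, smooth in $s$. The actions of their cappings form a countable set of smooth functions of $s$. Orbits are critical points of the action, so these functions have derivatives $D_s(z_i(s))$. The function $s\mapsto c(H_s)$ is Lipschitz by (C1), and by (C4) it agrees at each $s$ with one of these functions belonging to a capped orbit of index $N$. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. So for almost every $s$ we have $\frac{d}{ds}c(H_s)=D_s(z)$ for a fixed point $z$ of the required index. Choose such an $s$ at which this derivative is at most its average over $[s_0,s_1]$.
\end{proof}

\section{Construction of the symplectic manifold}\label{sec:construction}

Let $S$ be the sphere of area $2$ obtained from $A$ by collapsing each boundary circle to a point. We view it as the unit sphere in $\R^3$ with height function $x$. We also identify it with $\CP^1$, by sending $z\in S$ to the projection $\frac12(I+z\cdot\sigma)$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The direction of $\theta$ is chosen so that $\omega$ is a K\"ahler form.

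Fix $N\geq1$. Let $\Gr$ be the Grassmannian of $N$-planes $\Lambda$ in $\C^N\otimes\C^2=\C^N\oplus\C^N$, with the $U(2N)$-invariant K\"ahler form for which lines have area $2$. We identify $\Lambda$ with its orthogonal projection
\[
\Pi=\tfrac12\Big(X_0\otimes I+\sum_{j=1}^3X_j\otimes\sigma_j\Big),
\]
where the $X_j$ are Hermitian $N\times N$ matrices and $\tr X_0=N$. The groups $U(N)$ and $U(2)$ act on $\Gr$ through the two tensor factors. Up to a constant factor the moment map of $U(2N)$ is $\Pi$, so that of $U(N)$ is the partial trace $X_0$.

Scale the flat K\"ahler form on $\C^N$ so that the moment map of $U(N)$ on $\Gr\times\C^N$ is the same constant times $X_0+vv^*$. For $0<\eta<1/N$ define
\[
Z_\eta=\{(\Pi,v)\in\Gr\times\C^N\mid X_0+vv^*=(1+\eta)I\},\qquad M_\eta=Z_\eta/U(N).
\]
Taking traces shows that $|v|^2=N\eta$ on $Z_\eta$, so $Z_\eta$ is compact. The action of $U(2)$ on $\Gr$ preserves $X_0$, and so it descends to $M_\eta$.

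We use the basic facts about K\"ahler reduction at a central level \cite{GS,Kir}. If $U(N)$ acts freely on $Z_\eta$, then $M_\eta$ is a K\"ahler manifold. Holomorphic maps which are defined near $Z_\eta$ and are $GL_N(\C)$-invariant descend to holomorphic maps on $M_\eta$. Finally, a $GL_N(\C)$-orbit meets $Z_\eta$ in at most one $U(N)$-orbit.

\begin{prop}\label{prop:model}
The space $M_\eta$ is symplectomorphic to $\CP^N$ with a multiple of the Fubini--Study form, and its lines have area at most $2$.
\end{prop}

\begin{proof}
Write $\Lambda=\{(Pw,Qw)\mid w\in\C^N\}$ for $N\times N$ matrices $P,Q$, and set
\[
p(u_0,u_1)=\det(u_0P+u_1Q).
\]
Up to scale, this form of degree $N$ depends only on the $GL_N(\C)$-orbit of $\Lambda$. We show that $[p]$ identifies $M_\eta$ with the projective space of such forms.

\medskip\noindent\textbf{Step 1: $Z_\eta$ is nonempty.}
Let $e_1,\dots,e_N$ be the standard basis, and let $b_j=(N-j)\eta$, so that $b_N=0$. Take $\Lambda$ to be the span of the orthonormal vectors $(\sqrt{1-b_j}\,e_j,\sqrt{b_j}\,e_{j+1})$ for $1\leq j\leq N$. Then $X_0$ is diagonal, with first entry $1+\eta-N\eta$ and all other entries $1+\eta$. Take $v=\sqrt{N\eta}\,e_1$.

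\medskip\noindent\textbf{Step 2: A dimension inequality.}
Let $(\Pi,v)\in Z_\eta$, and let $W\subset\C^N$ be a subspace with orthogonal projection $\pi_W$. Then
\[
\dim\big(\Lambda\cap(W\oplus W)\big)\leq\tr\big(\Pi(\pi_W\otimes I)\big)=\tr(X_0\pi_W)=(1+\eta)\dim W-|\pi_Wv|^2.
\]
Since $N\eta<1$ and $|v|^2=N\eta$, we conclude that
\begin{equation}\label{eqn:stable}
\dim\big(\Lambda\cap(W\oplus W)\big)\leq\dim W,\quad\text{with strict inequality if }v\in W\neq\C^N.
\end{equation}

\medskip\noindent\textbf{Step 3: $p\neq0$ on $Z_\eta$.}
Otherwise $(Q-\lambda P)w(\lambda)=0$ for some polynomial $w(\lambda)=\sum_{k=0}^dw_k\lambda^k$ with $w_0\neq0$. This says that $Qw_0=0$, $Qw_k=Pw_{k-1}$ for $1\leq k\leq d$, and $Pw_d=0$. Let $E$ be the span of the $w_k$, and let $W=QE$. Then $PE\subset W$, so $\Lambda\cap(W\oplus W)$ has dimension at least $\dim E$. But $\dim W<\dim E$ because $Qw_0=0$. This contradicts \eqref{eqn:stable}.

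\medskip\noindent\textbf{Step 4: Identification with $\CP^N$.}
Fix $[p]$. After applying an element of $U(2)$ we may assume $p(1,0)\neq0$. For any point of $Z_\eta$ over $[p]$, the plane $\Lambda$ is then the graph of $T=QP^{-1}$, and $[p]$ determines the characteristic polynomial of $T$. The span $W$ of $v,Tv,T^2v,\dots$ is $T$-invariant, so it gives equality in \eqref{eqn:stable}. Hence $W=\C^N$, and in the basis $v,Tv,\dots,T^{N-1}v$ the map $T$ is the companion matrix of its characteristic polynomial.

It follows that $(\Pi,v)$ has trivial stabilizer, and that $[p]$ determines its $GL_N(\C)$-orbit. So $M_\eta$ is a nonempty compact K\"ahler manifold of complex dimension $N^2+N-N^2=N$, and $[p]:M_\eta\to\CP^N$ is holomorphic and injective. Such a map is a biholomorphism onto an open set, and by compactness it is onto. By Moser's theorem, any K\"ahler form on $\CP^N$ is isotopic to a multiple of the Fubini--Study form.

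\medskip\noindent\textbf{Step 5: The area of a line.}
The flow of $e^{i\pi t\sigma_3}\in U(2)$ on $\Gr$ is generated, up to sign, by $\tr X_3=\tr(\Pi(I\otimes\sigma_3))$. (For $N=1$ this function is $x$.) It takes values in $[-N,N]$. In unit time, the induced flow on $M_\eta=\CP^N$ turns the line through $[u_0^N]$ and $[u_1^N]$ through $N$ full rotations. If this line has area $a$, the values of $\tr X_3$ at those two points therefore differ by $Na$. Thus $Na\leq2N$.
\end{proof}

\section{Spectral invariants of configurations}\label{sec:config}

\subsection{Lifting Hamiltonians from the sphere}

As $\eta\to0$, the image of $Z_\eta$ in $\Gr$ lies in arbitrarily small neighborhoods of
\[
Z_0=\{\Pi\in\Gr\mid X_0=I\}.
\]
On $Z_0$ the equation $(2\Pi-I)^2=I$ says exactly that $X_1,X_2,X_3$ commute and that $X_1^2+X_2^2+X_3^2=I$. So they can be simultaneously diagonalized, and their joint spectrum is an unordered $N$-tuple of points of $S$. In other words $Z_0=U(N)\cdot\Delta$, where
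\[
\Delta=\Big\{\bigoplus_{i=1}^Ne_i\otimes z_i\;\Big|\;z_i\in\CP^1\Big\}\cong S^N.
\]
This is a complex submanifold of $\Gr$, and it carries the product symplectic form.

\begin{lem}\label{lem:lift}
There is a linear map $H\mapsto\hat H$ from Hamiltonians on $S$ to $U(N)$-invariant Hamiltonians on $\Gr$, taking smooth families to smooth families, such that on $\Delta$
\[
\hat H_t(z_1,\dots,z_N)=\sum_iH_t(z_i),\qquad\phi^t_{\hat H}(z_1,\dots,z_N)=(\phi^t_Hz_1,\dots,\phi^t_Hz_N).
\]
\end{lem}

\begin{proof}
Extend $H_t$ to a compactly supported function on $\R^3$ using a fixed radial cutoff. Write the extension as $\int h_t(\xi)e^{i\xi\cdot z}\,d\xi$, with $h_t$ a Schwartz function. Following the Weyl functional calculus, set
\[
\hat H_t(\Pi)=\int_{\R^3}h_t(\xi)\,\tr\exp\big(i(\xi_1X_1+\xi_2X_2+\xi_3X_3)\big)\,d\xi.
\]
This is real and invariant. It is smooth because the derivatives of the exponential grow only polynomially in $\xi$. On $\Delta$ the matrices are diagonal, which gives the first formula.

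Next, $\Delta$ is a component of the fixed set of the diagonal torus of $U(N)$, so the vector field of $\hat H$ is tangent to it. Since $\Delta$ is symplectic, the flow on $\Delta$ is generated by $\hat H|_\Delta$. This gives the second formula.
\end{proof}

The flow $(\Pi,v)\mapsto(\phi^t_{\hat H}\Pi,v)$ preserves $Z_\eta$. It descends to the Hamiltonian flow of the function which $\hat H$ induces on $M_\eta$. We define $c_\eta(H)$ to be the spectral invariant of that function. In particular $c_\eta(0)=0$.

\subsection{Properties of the invariants}

Below, $o(1)$ denotes a quantity tending to $0$ as $\eta\to0$, with $N$ and the Hamiltonians fixed.

\begin{prop}\label{prop:ceta}
For Hamiltonians on $S$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item $c_\eta(H)-c_\eta(K)\leq N\int_0^1\max_S(H_t-K_t)\,dt+o(1)$.
\item $c_\eta(H\circ R)=c_\eta(H)+o(1)$ for $R\in SO(3)$.
\item $c_\eta(H)+c_\eta(K)-2+o(1)\leq c_\eta(H\#K)\leq c_\eta(H)+c_\eta(K)+o(1)$.
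\item Suppose that a smooth family $H_s$, $s\in[s_0,s_1]$, satisfies
\[
c_\eta(H_{s_1})-c_\eta(H_{s_0})\leq N(s_1-s_0)\kappa+o(1).
\]
Then for some $s$, the map $\phi^1_{H_s}$ has a periodic orbit over which the average of $D_s$ is at most $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
An inequality between continuous invariant functions which holds on $\Delta$ holds on $Z_0$. By compactness it then holds on $Z_\eta$ up to $o(1)$, uniformly in $t$. So (a) follows from (C1).

A rotation $R$ lifts to an element of $SU(2)$, which acts on $M_\eta$ by a Hamiltonian diffeomorphism. By Lemma \ref{lem:lift}, on $\Delta$ we have $\widehat{H\circ R}=\hat H\circ R$ and $\widehat{H\#K}=\hat H\#\hat K$. So (b) and (c) follow from (C1)--(C3) and the area bound in Proposition \ref{prop:model}.

For (d), apply Lemma \ref{lem:mvt} to the family $\hat H_s$ on $M_\eta$, and let $\eta\to0$ along a subsequence. By compactness we obtain a parameter $s$ and a point $\Pi\in Z_0$ such that
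\[
\phi^1_{\hat H_s}\Pi\in U(N)\cdot\Pi,\qquad\int_0^1\widehat{\partial_sH_s}\,(t,\phi^t_{\hat H_s}\Pi)\,dt\leq N\kappa.
\]
By invariance we may take $\Pi=(z_1,\dots,z_N)\in\Delta$. Conjugation preserves the joint spectrum, so the first condition says that $\phi^1_{H_s}$ preserves the multiset $\{z_1,\dots,z_N\}$. This multiset is therefore a union of periodic orbits. The second condition says that $\sum_iD_s(z_i)\leq N\kappa$, so one of these orbits has average at most $\kappa$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We abbreviate $\V(\tilde\psi)$ to $\V$, and we write $\mathcal I$ for the infimum in \eqref{eqn:goal}. Adding a constant to $f$ adds the same constant to $\V$, $f_\pm$ and $\mathcal I$. So in \S\S\ref{subsec:rescale}--\ref{subsec:boundary} we let $f$ be any primitive of $\psi^*\beta-\beta$.

\subsection{Action as a derivative}\label{subsec:rescale}

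Extend $\psi$ to the cylinder $\R\times\R/\Z$ by its two boundary rotations, and extend $f$ by the constants $f_\pm$.

\begin{lem}\label{lem:ham}
The map $\psi$ is the time-one map of a Hamiltonian $H$ which equals $y_\pm x-f_\pm$ on a neighborhood of $\{\pm x\geq1\}$. With $L=x\,\partial_xH-H$, we have
\begin{equation}\label{eqn:fL}
f(z)=\int_0^1L_t(\phi^t_Hz)\,dt.
\end{equation}
\end{lem}

\begin{proof}
For any $H$, Cartan's formula shows that the Lie derivative of $\beta$ along $X_{H_t}$ is $dL_t$. So the right side of \eqref{eqn:fL} is a primitive of $(\phi^1_H)^*\beta-\beta$. It equals $f_\pm$ near $\{\pm x\geq1\}$ when $H$ has the stated form there. Hence \eqref{eqn:fL} follows from the first assertion.

Choose a function $h(x)$ of the stated form, and let $g=(\phi_h^1)^{-1}\psi$. A lift of $g$ is the identity near both boundary lines. So $g$ is isotopic to the identity with compact support in the interior of $A$, and by Moser's argument the isotopy can be taken to preserve area. The form $g^*\beta-\beta$ has the compactly supported primitive $f-(xh'-h)\circ g$, so the isotopy has zero flux. Therefore $g=\phi^1_K$ for some $K$ compactly supported in the interior of $A$ \cite[Chapter 10]{MSI}. Take $H=h\#K$.
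\end{proof}

For $b\leq-1$, let $S_b$ be the round sphere obtained by collapsing the boundary circles of $[b,1]\times\R/\Z$. Thus $S_{-1}=S$. For $s\geq1$ set
\begin{equation}\label{eqn:family}
H_s(t,x,\theta)=s^{-1}H(t,sx,\theta).
\end{equation}
These functions are affine in $x$ near the poles, so they form a smooth family of Hamiltonians on $S_b$. Away from the poles, the map $z=(x,\theta)\mapsto sz:=(sx,\theta)$ conjugates the flow of $H_s$ to that of $H$. Also $\partial_sH_s(t,z)=s^{-2}L_t(sz)$. So \eqref{eqn:fL} gives
\begin{equation}\label{eqn:key}
D_s(z)=s^{-2}f(sz),
\end{equation}
where $f(sz)$ means $f_\pm$ at the poles.

\subsection{Bound by the Calabi invariant}

\begin{prop}\label{prop:calabi}
If $\V<\min\{f_+,f_-\}$, then $\mathcal I\leq\V$.
\end{prop}

\begin{proof}
Let $\epsilon>0$ satisfy $\V+4\epsilon<\min\{f_+,f_-\}$. We use the family \eqref{eqn:family} on $S$. Put $G_t=L_t\circ\phi^t_H$, and let $\langle G_t\rangle$ be its mean over $S$. By \eqref{eqn:fL}, $\int_0^1\langle G_t\rangle\,dt=\V$.

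The Haar average of $G_t\circ R$ over $R\in SO(3)$ is the constant $\langle G_t\rangle$. By uniform continuity, there are rotations $R_1,\dots,R_r$ with
\[
\frac1r\sum_{i=1}^rG_t\circ R_i\leq\langle G_t\rangle+\epsilon\qquad\text{on }S,\text{ for all }t.
\]
For $0<\delta\leq1$ let $K=(\delta G\circ R_1)\#\cdots\#(\delta G\circ R_r)$. The flows of the factors move points by $O(\delta)$, so $K=\delta\sum_iG\circ R_i+O(\delta^2)$. Moreover $H_1\#(\delta G)=H_1+\delta L=H_{1+\delta}+O(\delta^2)$. So there is a constant $C$, independent of $\delta$, such that
\begin{equation}\label{eqn:taylor}
K_t\leq r\delta\big(\langle G_t\rangle+\epsilon+C\delta\big),\qquad H_{1+\delta}\leq H_1\#(\delta G)+C\delta^2.
\end{equation}
Fix $\delta$ so small that $2C\delta\leq\epsilon$ and $s^2(\V+3\epsilon)\leq\V+4\epsilon$ for all $s\in[1,1+\delta]$. Then fix $N\geq2/(\delta\epsilon)$.

We now apply Proposition \ref{prop:ceta}. Part (b), the left half of (c), and part (a) with \eqref{eqn:taylor} give
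\[
r\,c_\eta(\delta G)\leq c_\eta(K)+2r+o(1)\leq rN\delta(\V+\epsilon+C\delta)+2r+o(1).
\]
Part (a) with \eqref{eqn:taylor} and the right half of (c) then give
\begin{align*}
c_\eta(H_{1+\delta})-c_\eta(H_1)&\leq c_\eta(\delta G)+NC\delta^2+o(1)\\
&\leq N\delta(\V+\epsilon+2C\delta)+2+o(1)\\
&\leq N\delta(\V+3\epsilon)+o(1).
\end{align*}
By part (d) and \eqref{eqn:key}, for some $s\in[1,1+\delta]$ there is a periodic orbit of $\phi^1_{H_s}$ over which the average of $f(sz)$ is at most $s^2(\V+3\epsilon)\leq\V+4\epsilon$. This is less than both $f_+$ and $f_-$. So the orbit is not a pole, and its image under $z\mapsto sz$ lies in $A$. That image is a periodic orbit of $\psi$ with mean action at most $\V+4\epsilon$. Let $\epsilon\to0$.
\end{proof}

\subsection{Bound by the boundary action}\label{subsec:boundary}

\begin{prop}\label{prop:boundary}
If $f_+\neq f_-$, then $\mathcal I\leq\min\{f_+,f_-\}$.
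\end{prop}

\begin{proof}
The involution $(x,\theta)\mapsto(-x,-\theta)$ preserves $\beta$ and exchanges the boundary circles. After conjugating by it if necessary, and adding a constant to $f$, we may assume $f_-=0<f_+$. If $y_-$ is rational, then the circle $x=-1$ consists of periodic orbits of mean action $0$. So assume $y_-$ is irrational.

The numbers $qy_-$ are dense modulo $2$, so there are arbitrarily large integers $q$ with $\lfloor qy_-\rfloor$ even. Take one with $qf_+>24$. Apply \S\ref{subsec:rescale} to the map $\psi^q$ and the primitive $f_q=\sum_{k=0}^{q-1}f\circ\psi^k$. We use the family $H_s$, $s\in[1,2]$, on the sphere $S_{-5}$, and we apply \S\ref{sec:review} with $N=1$ and $a=6$.

Outside the cap $U=\{x>-1\}$ we have $H_s=qy_-x$ for every $s$. So $H_2=H_1\#G$, where $G_t=(H_2-H_1)_t\circ\phi^t_{H_1}$ vanishes outside $U$. Let $J$ generate the half turn $(x,\theta)\mapsto(-4-x,-\theta)$, which displaces $U$. Consider the family $J\#((1-\tau)G)$ for $\tau\in[0,1]$. All fixed points of its time-one maps lie outside $U$, and $D_\tau$ vanishes at such points. Lemma \ref{lem:mvt} therefore gives $c(J\#G)\leq c(J)$. Using both halves of (C3), we get
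\[
c(H_2)-c(H_1)\leq c(G)\leq c(J\#G)-c(J)+6\leq6.
\]

Now apply Lemma \ref{lem:mvt} to $H_s$ and use \eqref{eqn:key}. We obtain $s\in[1,2]$ and a fixed point $z$ of $\phi^1_{H_s}$ with
\[
f_q(sz)\leq6s^2\leq24,
\]
which is either degenerate or of index $1$ modulo $4$.

Near the south pole $H_s=qy_-x$, so that pole is nondegenerate with index
\[
-(2\lfloor qy_-\rfloor+1)\equiv-1\pmod 4.
\]
Hence $z$ is not the south pole. No other point with $sx\leq-1$ is fixed, because $qy_-$ is irrational. Where $sx\geq1$, including at the north pole, $f_q(sz)=qf_+>24$. So $sz$ is a fixed point of $\psi^q$ in $A$, and its $\psi$-orbit has mean action $f_q(sz)/q\leq24/q$. Let $q\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $f_+=y_+$ and $f_-=-y_-+F$.

If $\V<\min\{f_+,f_-\}$, apply Proposition \ref{prop:calabi}. If $\min\{f_+,f_-\}\leq\V<\max\{f_+,f_-\}$, then $f_+\neq f_-$, and Proposition \ref{prop:boundary} gives $\mathcal I\leq\min\{f_+,f_-\}\leq\V$. Finally, if $\V\geq\max\{f_+,f_-\}$, then by hypothesis one of $y_\pm$ is rational. The corresponding boundary circle consists of periodic orbits of mean action $f_\pm\leq\V$.
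\end{proof}

\end{document}
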